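\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\renewcommand{\SS}{\mathbb S}
\DeclareMathOperator{\N}{N}

\begin{document}

\title{Knuth semifields with few or no primitive elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a semifield of order $256$ that is neither left nor right primitive. To our knowledge, the only counterexamples to Wene's conjecture known so far have orders $32$ and $64$. We also give infinite families of semifields in characteristic $2$, $3$ and $5$ in which no element is both left and right primitive. A member of order $Q$ has fewer than $2\sqrt Q$ primitive elements on either side. All our examples are isotopes of semifields of Knuth.
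\end{abstract}

\maketitle
\noindent\textbf{Keywords:} Finite semifields, primitive elements, Wene's conjecture, semilinear maps
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $V$ be a vector space of dimension $n$ over $\F_p$, where $p$ is a prime, and let $*\colon V\times V\to V$ be bilinear. The pair $(V,*)$ is a \emph{presemifield} if $a*b=0$ forces $a=0$ or $b=0$. It is a \emph{semifield} if it also has an identity element. Associativity is not required, and the associative semifields are the finite fields. Semifields coordinatize the projective planes that are translation planes and have translation planes as their duals. We refer to~\cite{Knuth} for the basic theory.

The multiplicative group of a finite field is cyclic. This paper is concerned with how much of this fact survives without associativity.

\subsection{Multiplication maps and isotopy}
For a presemifield $(V,*)$ we write
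\[
	L_a\colon b\mapsto a*b \qquad\text{and}\qquad R_b\colon a\mapsto a*b.
\]
These maps are invertible for nonzero $a$ and $b$. Two presemifields $(V,*)$ and $(V,\circ)$ are \emph{isotopic} if $A(a)\circ B(b)=C(a*b)$ for some linear bijections $A,B,C$. Any choice of nonzero $e,e'\in V$ produces a semifield isotopic to $(V,*)$ by the rule
\begin{equation}\label{eq:kaplansky}
	(a*e')\circ(e*b)=a*b.
\end{equation}
Its identity is $e*e'$. In this semifield, left multiplication by $a*e'$ is the map $L_aL_e^{-1}$, and right multiplication by $e*b$ is the map $R_bR_{e'}^{-1}$.

\subsection{Primitive elements}
An element $w$ of a semifield $(V,\circ)$ is \emph{left primitive} if the sequence
\[
	w,\quad w\circ w,\quad w\circ(w\circ w),\quad w\circ(w\circ(w\circ w)),\quad\ldots
\]
runs through all nonzero elements. \emph{Right primitive} elements are defined by multiplying on the other side. A semifield is left (right) primitive if it has such an element, and we call it \emph{non-primitive} if it is neither. These properties are not invariant under isotopy.

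Wene~\cite{Wene} conjectured that every finite semifield is right primitive. R\'ua~\cite{Rua04} disproved this with a non-primitive semifield of order $32$, and Hentzel and R\'ua~\cite{HR} found a non-primitive semifield of order $64$. The other known results are positive. Left and right primitive elements exist in all semifields of order $81$~\cite{HR}, in semifields of dimension three over their centre~\cite{Rua04}, and in semifields of prime dimension over a sufficiently large centre~\cite{GS}; see~\cite{Rua15} for dimension four. As far as we know, it has remained open whether any semifield of order greater than $64$ is non-primitive.

We will use the following standard criterion (cf.~\cite{HR,GS}), whose short proof we recall.

\begin{lemma}\label{lem:criterion}
An element $w$ of a semifield of order $p^n$ is left (right) primitive if and only if the characteristic polynomial over $\F_p$ of left (right) multiplication by $w$ has a root of multiplicative order $p^n-1$.
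\end{lemma}
\begin{proof}
Let $L$ be the multiplication map. The sequence in the definition is $L(1),L^2(1),\ldots$, where $1$ is the identity. If it runs through all nonzero elements, then the powers of $L$ give $p^n-1$ distinct units in the algebra $\F_p[L]$, which has dimension at most $n$. So $\F_p[L]$ is a field of order $p^n$ whose multiplicative group is generated by $L$. Conversely, if there is a root of order $p^n-1$, then the characteristic polynomial is irreducible. The semifield is then a one-dimensional space over the field $\F_p[L]$, and $L$ generates the multiplicative group of that field.
\end{proof}

\subsection{Main results}
The following notation is fixed throughout. Let $p\in\{2,3,5\}$, and put
\[
	(\alpha,r)=\begin{cases}(1,3), & \text{if } p=2 \text{ or } p=5,\\ (0,4), & \text{if } p=3.\end{cases}
\]
The polynomial $X^2+\alpha X+1$ is irreducible over $\F_p$. Its roots $\xi$ and $\xi^{-1}=\xi^p$ in $\F_{p^2}$ have order $r$. Let $m\ge2$ be coprime to $r$, let $K=\F_{p^m}$, and let $\sigma\colon x\mapsto x^p$. For $a=(a_1,a_2)$ and $b=(b_1,b_2)$ in $K^2$ define
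\begin{equation}\label{eq:mult}
	a*b=\left(a_1^\sigma b_2-a_2^\sigma b_1,\ (a_1b_1)^{\sigma^2}+\alpha(a_2b_1)^\sigma+a_2b_2\right).
\end{equation}
This is a presemifield, as we will see in Proposition~\ref{prop:charpoly}. Up to isotopy it is due to Knuth~\cite{Knuth}; see Section~\ref{sec:comparison}.

\begin{definition}
We denote by $\SS(p,m)$ the semifield of order $p^{2m}$ obtained from Eqs.~\eqref{eq:kaplansky} and~\eqref{eq:mult} with $e=e'=(1,1)$.
\end{definition}

Our first main result answers the question above.

\begin{theorem}\label{thm:256}
The semifield $\SS(2,4)$ of order $256$ has no left primitive element and no right primitive element.
\end{theorem}

A field of order $Q$ has $\varphi(Q-1)=Q^{1-o(1)}$ primitive elements, and each of them is primitive on both sides. Our second main result shows that both properties fail in infinitely many semifields.

\begin{theorem}\label{thm:infinite}
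Let $m\ge5$ be coprime to $r$, and assume that $m$ is odd if $p$ is odd. Let $Q=p^{2m}$. Then
\begin{enumerate}[(i)]
	\item $\SS(p,m)$ has fewer than $2\sqrt Q$ left primitive elements and fewer than $2\sqrt Q$ right primitive elements,
	\item no element of $\SS(p,m)$ is both left and right primitive.
\end{enumerate}
\end{theorem}

In particular, the two-sided form of Wene's conjecture has infinitely many counterexamples, also of odd order. We do not prove that there are infinitely many non-primitive semifields, and this question remains open.

Both theorems follow from an exact description of the primitive elements. For $c\in K$ let
\[
	f_c(t)=\prod_{i=0}^{m-1}\left(t-c^{\sigma^i}\right)\in\F_p[t],
\]
and define
\[
	\mathcal C=\{c\in K : f_c(t)-\xi t^m \text{ has a root of order } p^{2m}-1\}.
\]

\begin{theorem}\label{thm:exact}
The left primitive elements of $\SS(p,m)$ are exactly
\[
	(c,0)*e \quad\text{and}\quad (0,c)*e, \qquad c\in\mathcal C.
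\]
The right primitive elements are exactly
\[
	e*(c,0) \quad\text{and}\quad e*(0,c), \qquad c\in\mathcal C.
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:exact}}

The proof has two steps. We first show that the determinants of $L_x$ and $R_x$ depend only on the norms of the two coordinates of $x$. For $p\le5$ these norms take so few values that $x$ cannot give a primitive element unless one of them is zero. We write
\[
	G(u,v)=u^2+\alpha uv+v^2=(u-\xi v)(u-\xi^{-1}v).
\]

\subsection{The characteristic polynomials}
To obtain characteristic polynomials and not only determinants, we extend scalars. Let $F=\F_p(t)$ and $E=K(t)=K\otimes_{\F_p}F$, and let $\sigma$ act on $E$ by fixing $t$. Then $E/F$ is a cyclic extension of degree $m$ with Galois group generated by $\sigma$. We denote its norm by $\N$, so that $\N(t-c)=f_c(t)$ for $c\in K$. Eq.~\eqref{eq:mult} defines an $F$-bilinear product on $E^2$ that extends the product on $K^2$. All determinants in this subsection are taken over $F$. Multiplication by $z\in E$ has determinant $\N(z)$, and $\sigma$ has determinant $\pm1$.

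For nonzero $c_1,c_2\in E$ and $c=(c_1,c_2)$, define an $F$-linear map $M_c\colon E\to E$ by
\[
	M_c(\lambda)=\left(\lambda c_1^{\sigma+1}\right)^{\sigma^2}+\alpha\left(\lambda c_1^\sigma c_2\right)^\sigma+\lambda c_2^{\sigma+1}.
\]
A change of variables turns $M_c$ into a polynomial in a single semilinear map. A substitution of this kind is used for the APN functions of Taniguchi~\cite{Taniguchi}.

\begin{lemma}\label{lem:M}
We have $\det M_c=G(\N(c_1),\N(c_2))$.
\end{lemma}
\begin{proof}
Put $z=c_1/c_2$ and $\kappa=\lambda c_1^\sigma c_2$. Then $M_c(\lambda)=(z\kappa)^{\sigma^2}+\alpha\kappa^\sigma+\kappa/z^\sigma$. With $T(\kappa)=z^\sigma\kappa^\sigma$ this reads
\[
	z^\sigma M_c(\lambda)=(T^2+\alpha T+1)(\kappa).
\]
Taking determinants gives $\N(z)\det M_c=\N(c_1c_2)\det(T^2+\alpha T+1)$, that is,
\[
	\det M_c=\N(c_2)^2\det(T^2+\alpha T+1).
\]
We have $T^m=\N(z)$. The maps $1,T,\ldots,T^{m-1}$ are linearly independent, because $1,\sigma,\ldots,\sigma^{m-1}$ are linearly independent over $E$. So the characteristic polynomial of $T$ is $X^m-\N(z)$, and
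\[
	\det(T^2+\alpha T+1)=\det(\xi-T)\det(\xi^{-1}-T)=\left(\xi^m-\N(z)\right)\left(\xi^{-m}-\N(z)\right).
\]
Since $m$ is coprime to $r\in\{3,4\}$, we have $\xi^m\in\{\xi,\xi^{-1}\}$. The last product is therefore $G(\N(z),1)$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:det}
Let $x=(x_1,x_2)\in E^2$ with $x_1x_2\ne0$. Then
\[
	\det L_x=\pm G(\N(x_1),\N(x_2)) \qquad\text{and}\qquad \det R_x=\pm G(\N(x_1),\N(x_2)).
\]
\end{lemma}
\begin{proof}
For $L_x$, write $b=(\lambda x_1^\sigma,\ \lambda x_2^\sigma+\mu)$. The map $(\lambda,\mu)\mapsto b$ has determinant $\N(x_1)$, and Eq.~\eqref{eq:mult} gives
\[
	x*b=\left(x_1^\sigma\mu,\ M_x(\lambda)+x_2\mu\right).
\]
Hence $\N(x_1)\det L_x=\pm\N(x_1)\det M_x$.

For $R_x$, let $c_i^\sigma=x_i$ for $i=1,2$, and write $a=(\lambda c_1,\ \lambda c_2+\mu)$. The map $(\lambda,\mu)\mapsto a$ has determinant $\N(c_1)$, and
\[
	a*x=\left(-x_1\mu^\sigma,\ M_c(\lambda)+\alpha(x_1\mu)^\sigma+x_2\mu\right).
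\]
Hence $\N(c_1)\det R_x=\pm\N(x_1)\det M_c$. Since $\N(c_i)=\N(x_i)$, Lemma~\ref{lem:M} yields both formulas.
\end{proof}

We now return to the finite field.

\begin{proposition}\label{prop:charpoly}
Eq.~\eqref{eq:mult} defines a presemifield on $K^2$. For $x=(x_1,x_2)\in K^2$, both $L_xL_e^{-1}$ and $R_xR_e^{-1}$ have the characteristic polynomial $P_x\overline{P_x}$ over $\F_p$, where
\[
	P_x(t)=\frac{f_{x_1}(t)-\xi f_{x_2}(t)}{1-\xi}\in\F_{p^2}[t]
\]
and the bar denotes conjugation of the coefficients over $\F_p$.
\end{proposition}
\begin{proof}
The vector $te-x=(t-x_1,t-x_2)\in E^2$ has nonzero coordinates, and $L_{te-x}=tL_e-L_x$. By Lemma~\ref{lem:det},
\[
	\det(tL_e-L_x)=\pm G\left(f_{x_1}(t),f_{x_2}(t)\right)
\]
as polynomials in $t$, and the same holds for $R$ in place of $L$. The form $G$ has no nontrivial zero in $\F_p^2$. Setting $t=0$ thus shows that $L_x$ is invertible for $x\ne0$, so $(K^2,*)$ is a presemifield. Dividing by the leading coefficient $\pm G(1,1)$ gives the characteristic polynomials.
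\end{proof}

\subsection{The norm of a primitive root}
The next lemma is the reason for our choice of $p$.

\begin{lemma}\label{lem:generators}
Let $u,v\in\F_p$. If $(u-\xi v)/(1-\xi)$ generates $\F_{p^2}^\times$, then $u=0$ or $v=0$.
\end{lemma}
\begin{proof}
The group $H=\F_{p^2}^\times/\F_p^\times$ is cyclic of order $p+1\in\{3,4,6\}$, so it has exactly two generators. Write $[z]$ for the class of $z$ in $H$ and put $g=[1-\xi]$. From $(1-\xi)^2=-(2+\alpha)\xi$ we get $g^2=[\xi]$.

We check that $g$ generates $H$. For $p=2$ and $p=3$ this follows from $g^2\ne1$. For $p=5$ the class $g^2$ has order $3$. If $g$ had order $3$ as well, then $g=g^4=[\xi^2]=[1+\xi]$, which is false. So $g$ has order $6$.

The map $(u:v)\mapsto[(u-\xi v)/(1-\xi)]$ is a bijection from the projective line over $\F_p$ onto $H$. It sends $(1:0)$ to $g^{-1}$ and $(0:1)$ to $g$. No other point is therefore sent to a generator of $H$.
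\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Every element of $\SS(p,m)$ can be written uniquely as $x*e$, and also uniquely as $e*x$, with $x\in K^2$. The roots of $\overline{P_x}$ are the $p$-th powers of the roots of $P_x$. By Lemma~\ref{lem:criterion} and Proposition~\ref{prop:charpoly}, the following three statements are thus equivalent: $x*e$ is left primitive; $e*x$ is right primitive; $P_x$ has a root $\gamma$ of order $p^{2m}-1$.

Suppose that such a root $\gamma$ exists. It has degree $m$ over $\F_{p^2}$, so $P_x$ is its minimal polynomial. The norm of $\gamma$ to $\F_{p^2}$ generates $\F_{p^2}^\times$, and it equals
\[
	(-1)^mP_x(0)=\frac{\N(x_1)-\xi\N(x_2)}{1-\xi}.
\]
By Lemma~\ref{lem:generators}, either $x_1=0$ or $x_2=0$.

It remains to consider these two cases. For $x=(c,0)$ the polynomial $P_x$ is a scalar multiple of $f_c(t)-\xi t^m$. For $x=(0,c)$ it is a scalar multiple of the conjugate polynomial $f_c(t)-\xi^{-1}t^m$. In both cases it has a root of order $p^{2m}-1$ if and only if $c\in\mathcal C$.
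\end{proof}

\section{Proofs of Theorems~\ref{thm:256} and~\ref{thm:infinite}}

If $c\in\mathcal C$, then $f_c(t)-\xi t^m$ is irreducible over $\F_{p^2}$, since it has degree $m$ and a root of degree $m$. This excludes the subfields of $K$.

\begin{lemma}\label{lem:subfield}
No element of $\mathcal C$ lies in a proper subfield of $K$.
\end{lemma}
\begin{proof}
If $c$ lies in a proper subfield, then $f_c=h^k$ for a monic $h\in\F_p[t]$ and a divisor $k>1$ of $m$. As $k$ is coprime to $r$, we can write $\xi=\zeta^k$ with $\zeta\ne1$ a power of $\xi$. Then $h(t)-\zeta t^{m/k}$ is a factor of $f_c(t)-\xi t^m$ of degree $m/k$, so $c\notin\mathcal C$.
\end{proof}

\subsection{The case of order $256$}

\begin{proof}[Proof of Theorem~\ref{thm:256}]
Let $p=2$ and $m=4$, so that $\xi^2=\xi+1$. By Theorem~\ref{thm:exact} we must show that $\mathcal C$ is empty. By Lemma~\ref{lem:subfield} it suffices to treat those $c$ for which $f_c$ is one of the three irreducible quartics over $\F_2$. In each case we show that $f_c(t)+\xi t^4$ is reducible over $\F_4$.
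\begin{itemize}
	\item For $f_c=t^4+t+1$ we get $\xi^2t^4+t+1$, which has the root $\xi^2$.
	\item For $f_c=t^4+t^3+t^2+t+1$ we get $\xi^2t^4+t^3+t^2+t+1$, which has the root $\xi$.
	\item For $f_c=t^4+t^3+1$ we get
	\[
		\xi^2t^4+t^3+1=(t^2+\xi^2t+1)(\xi^2t^2+\xi^2t+1).
	\]
\end{itemize}
So $\mathcal C=\emptyset$.
\end{proof}

\begin{remark}
For $p=2$ the particular choice $e=e'=(1,1)$ plays no role here. If $e=(e_1,e_2)$ has nonzero coordinates, then $\N(e_i)=1$ and $\N(te_i-x_i)=f_{x_i/e_i}(t)$. The same polynomials therefore occur, and likewise for $e'$. Hence, for $m=4$, at least $15^4$ of the $255^2$ choices of $(e,e')$ in Eq.~\eqref{eq:kaplansky} give a non-primitive semifield. This is more than three quarters of them.
\end{remark}

\subsection{The case $m\ge5$}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Part (i) follows from Theorem~\ref{thm:exact}, because $0\notin\mathcal C$ and so $|\mathcal C|<p^m=\sqrt Q$.

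For part (ii), suppose that $w$ is both left and right primitive. By Theorem~\ref{thm:exact} there are $x,y\in\mathcal C$ such that $w$ is one of
\[
	(x,0)*e=\left(x^\sigma,\ x^{\sigma^2}\right),\qquad (0,x)*e=\left(-x^\sigma,\ \alpha x^\sigma+x\right),
\]
and also one of
\[
	e*(y,0)=\left(-y,\ y^{\sigma^2}+\alpha y^\sigma\right),\qquad e*(0,y)=(y,\ y).
\]
In each of the four cases, the first coordinates give $y=\pm x^\sigma$. We substitute this into the second coordinates and regard $\sigma$ as an invertible $\F_p$-linear operator on $K$. The result is $A(\sigma)x=0$, with $A$ as follows.
\[
\begin{array}{c|cc}
	 & w=e*(y,0) & w=e*(0,y)\\ \hline
	w=(x,0)*e & X+1+\alpha & X-1\\
	w=(0,x)*e & (X-1)\left(X^2+(1+\alpha)X+1\right) & (1+\alpha)X+1
\end{array}
\]
We claim that $x$ lies in a proper subfield of $K$, which contradicts Lemma~\ref{lem:subfield}.

If $p=2$, the four polynomials are $X$, $X+1$, $(X+1)^3$ and $1$. In every case $x^{\sigma^4}=x$, and $m\ge5$ gives the claim.

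If $p=3$, they are $X+1$, $X-1$, $X^3-1$ and $X+1$. So $x^{\sigma^2}=x$ or $x^{\sigma^3}=x$, and the claim follows again.

If $p=5$, they are $X+2$, $X-1$, $(X-1)(X+1)^2$ and $2X+1$. Since $\sigma^m=1$ and $m$ is odd, the only eigenvalue of $\sigma$ in $\F_5$ is $1$. The operators $\sigma+2$, $\sigma+1$ and $2\sigma+1$ are thus injective, and $x\in\F_5$.
\end{proof}

\section{Comparison to existing results}\label{sec:comparison}

The multiplication~\eqref{eq:mult} is not new. One of Knuth's constructions~\cite{Knuth} of semifields on $K^2$ is
\[
	(a,b)\cdot(c,d)=\left(ac+g\,b^\sigma d^{\sigma^{-2}},\ bc+a^\sigma d+f\,b^\sigma d^{\sigma^{-1}}\right).
\]
Take $f=\alpha$ and $g=-1$, put $(a_1,a_2)=(a,b^\sigma)$ and $(b_1,b_2)=(d^{\sigma^{-1}},c^\sigma)$, and apply $\sigma$ to both coordinates of the product. This gives exactly Eq.~\eqref{eq:mult}. What matters for primitivity is the choice of the identity within this isotopy class. The argument requires $e$ and $e'$ to lie off the two coordinate axes, whereas Knuth's identity $(1,0)$ lies on one of them.

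The non-primitive semifields of orders $32$ and $64$ in~\cite{Rua04,HR} were found by computation. The proof of Theorem~\ref{thm:256} needs no computer. A single norm condition excludes all but $30$ of the $255$ nonzero elements on each side, and the remaining ones are settled by Lemma~\ref{lem:subfield} and three quartic polynomials.

The positive results of~\cite{GS,Rua04,Rua15} concern semifields of prime or small dimension over their centre. Theorem~\ref{thm:infinite} concerns the opposite situation, with $p$ fixed and $m$ growing. It shows that the proportion of left primitive elements can then be below $2/\sqrt Q$. A general existence theorem for semifields with small centre therefore cannot come from showing that primitive elements are about as frequent as in a field.

\section{Conclusion and further notes}

We obtained a non-primitive semifield of order $256$, and infinite families of semifields without two-sided primitive elements. In both cases the obstruction is that the determinant of a multiplication map depends only on two norms to a very small field.

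By Theorem~\ref{thm:exact}, the semifield $\SS(p,m)$ is non-primitive exactly when $\mathcal C=\emptyset$. This does not always happen. For $p=2$, passing to reciprocal polynomials shows that $\mathcal C\ne\emptyset$ if and only if $u(t)+\xi$ is primitive over $\F_4$ for some irreducible $u\in\F_2[t]$ of degree $m$. Take $m=5$. Four of the six irreducible quintics $u$ give a polynomial $u+\xi$ with a root in $\F_4$. For $u=t^5+t^2+1$, a root $\gamma$ of $u+\xi$ satisfies $\gamma^{32}=\xi\gamma$, so its order divides $93$. The last quintic is $u(t+1)$, and the corresponding root $\gamma+1$ has order $1023$. Thus $\SS(2,5)$ has exactly ten left primitive elements, compared with $600$ in the field of the same order. The general case resembles a twin prime problem for polynomials.

\begin{problem}
Determine the pairs $(p,m)$ for which $\mathcal C$ is empty.
\end{problem}

We expect that there are only finitely many such pairs. If so, a further obstruction is needed to answer the following question positively.

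\begin{problem}
Are there infinitely many non-primitive semifields? Is there one of odd order?
\end{problem}

\end{document}
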